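\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\<{\langle}\def\>{\rangle}
\def\s{\sigma}\def\a{\alpha}\def\o{\omega}
\newcommand{\bG}{\mathbf G}\newcommand{\bJ}{\mathbf J}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}
\newcommand{\BS}{\mathbb S}\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BR}{\mathbb R}
\newcommand{\tW}{\tilde W}\newcommand{\CT}{\mathcal T}
\newcommand{\bK}{\breve{\mathcal K}}\newcommand{\bI}{\breve{\mathcal I}}
\DeclareMathOperator{\Adm}{Adm}\DeclareMathOperator{\Conv}{Conv}
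\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\Res}{Res}
\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\gap}{\text{\rm Ess-gap}}

\begin{document}
\title{One-dimensional affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Nie and Yu determined when the affine Deligne--Lusztig variety $X(\mu,b)_K$ has dimension zero. We determine when it has dimension one, with no restriction on $(\bG,\mu,b,K)$. Apart from six sporadic cases, the answer is governed by the twisted Coxeter elements of the affine Weyl group, and it depends on the level. For quasi-split groups we also find, in every dimension, all $(\mu,b)$ for which the dimension does not depend on the level.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Motivation}
Let $\bG$ be a connected reductive group over a non-archimedean local field $F$, let $[b]\in B(\bG,\{\mu\})$, and let $K$ be a rational parahoric level. The variety
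$$X(\mu,b)_K=\{g\bK\mid g^{-1}b\s(g)\in\bK\Adm(\{\mu\})\bK\}$$
is the group-theoretic model for the reduced locus of a Rapoport--Zink space. He, Nie and Yu \cite{HNY} proved that
\begin{equation}\label{eq:lower}
\dim X(\mu,b)_K\ \ge\ \delta(\mu,b):=\<\mu-\nu_{\mu,\max},2\rho\>+\gap([b],[b_{\mu,\max}]).
\end{equation}
Their main theorem says that the dimension vanishes exactly when $\delta(\mu,b)$ does, and that this happens exactly when the Hodge--Newton decomposition leads to extended Lubin--Tate type. In particular, being zero-dimensional does not depend on $K$. The basic case is due to G\"ortz, He and Rapoport \cite{GHR}.

At hyperspecial level \eqref{eq:lower} is an equality \cite{GHKR,Vi,Ha1,Zhu}. At other levels there are dimension formulas in the fully Hodge--Newton decomposable case \cite{GHN1}, for sufficiently regular $\mu$ far from $\nu_b$ \cite{HY,Sa}, and for several small cocharacters of $\mathrm{GL}_n$ \cite{SV}. G\"ortz, He and Nie \cite{GHN2} classified the basic varieties whose dimension is the semisimple $F$-rank of $\bJ_b$. For simple groups, their list contains the curves $X(\mu,b)_K$ with $b$ basic but not superbasic.

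Two questions remain. Which $X(\mu,b)_K$ are curves? And when is the dimension independent of $K$?

\subsection{Main results}
The Hodge--Newton decomposition breaks $(\bG,\mu,b)$ into simple \emph{factors}, and $K$ induces finitely many levels on each of them (\S\ref{sec:factors}). We show that a factor with $\delta=1$ is either \emph{axial} or \emph{sporadic}. Axial means that $\mu^\diamond-\nu_b$ is, up to sign and conjugacy, the Newton vector of a twisted affine Coxeter element, and that $\mu^\diamond$ is parallel to it. Table \ref{tab} lists these factors. The six sporadic cases are superbasic. Definition \ref{def:narrow} singles out the \emph{narrow} levels by a condition on the affine Dynkin diagram.

\begin{main}\label{A}
The following conditions are equivalent.
\begin{enumerate}
\item $\dim X(\mu,b)_K=1$.
\item Exactly one factor is not of extended Lubin--Tate type, this factor is axial or sporadic, and all levels induced on it by $K$ are narrow.
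\item $\delta(\mu,b)=1$, and all levels induced by $K$ on the factor with $\delta=1$ are narrow.
\end{enumerate}
\end{main}

For a split simple group the conditions are easy to state. In the axial case, $\mu$ is a multiple of $\o_k^\vee$ and $[b]$ is the maximal Hodge--Newton indecomposable class. Here $k$ is any node in type $A$ (Lubin--Tate type being excluded), the branch node in types $D$ and $E$, and the long end of the multiple bond otherwise. A level is narrow if the nodes outside it have comark $1$ and are pairwise adjacent. If $\mu$ is a multiple of $\o_1^\vee$ or $\o_{n-1}^\vee$ in type $A_{n-1}$, every level is narrow.

We also measure the failure at many levels that are not narrow.

\begin{main}\label{B}
Let $(\bG,\mu,b)$ be axial, so that $\delta(\mu,b)=1$.
\begin{enumerate}
\item If $\tS-K$ is a single $\s$-orbit $\bi$, then $\dim X(\mu,b)_K$ is the label $n(\bi)$ defined in \eqref{eq:label}. For split groups this is the comark.
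\item Let $\bG$ be split, and let $\kappa$ be the largest number of pairwise non-adjacent nodes outside $K$. Then $\dim X(\mu,b)_K$ equals $\min(k,n-k,\kappa)$ for $(A_{n-1},m\o_k^\vee)$, and equals $\kappa$ in type $C_n$.
\end{enumerate}
\end{main}

Thus $\delta=1$ does not force dimension one, and no function of $\delta$ alone bounds the dimension. The independence of the level does survive in the following form, valid in all dimensions. Extended Lubin--Tate type is the case $m=1$.

\begin{main}\label{C}
Let $\bG$ be quasi-split. The following conditions are equivalent.
\begin{enumerate}
\item $\dim X(\mu,b)_K$ does not depend on $K$.
\item Equality holds in \eqref{eq:lower} at Iwahori level.
\item Every factor has type $(\Res_{F_d/F}(A_{n-1},\mathrm{id}),(m\o_1^\vee,0,\dots,0))$ for some $d,n,m$.
\end{enumerate}
\end{main}

For $(\mathrm{GL}_n,2\o_1^\vee)$, the equality in (2) is due to Schremmer and Viehmann \cite{SV}, who also treat $(\mathrm{GL}_n,\o_2^\vee)$. We do not obtain a dimension formula for all quadruples, nor a version of Theorem \ref{C} for groups that are not quasi-split.

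The proofs have three ingredients.
\begin{itemize}
\item A count of lattice points relates the condition $\delta=1$ to Coxeter elements. For split groups, the nodes that appear are the special roots which Friedman and Morgan \cite{FM} use for minimally unstable bundles on elliptic curves.
\item The Iwasawa decomposition, used as in \cite[\S5]{GHKR}, replaces $X(\mu,b)_K$ by varieties with a torus action. We confine their fixed points to one alcove of a Levi subgroup and bound the dimension by chains of fixed points, in the manner of \cite{MV}.
\item Purity shows that the error in \eqref{eq:lower} is monotone in $[b]$. For Theorem \ref{C} we combine this with an argument of Kazhdan and Lusztig \cite{KL} on affine Springer fibers.
\end{itemize}

\section{Preliminary}

\subsection{The reductive group}\label{sec:group}
We use the notation of \cite{HNY}. So $\Sigma$ is the reduced root system, $V$ is the apartment, and $\mathfrak a$ is the base alcove, which lies in the dominant chamber. The groups $W\subset W_a\subset\tW$ are the Weyl groups, with simple reflections $\BS\subset\tS$. The $L$-action is $\s_0$, the $\s_0$-average of $\mu$ is $\mu^\diamond$, and $\o_o$ is the sum of the fundamental weights in $o\in\BS/\<\s_0\>$. We write $a_i$ for the simple affine roots and $\a_i$ for their gradients. The root subgroup $U_a$ fixes $\{a\ge0\}$, and $t^\lambda$ translates $V$ by $\lambda$. The \emph{Newton vector} of $\varphi\in\tW\s$ is the $v\in V$ with $\varphi^N=t^{Nv}$ for some $N>0$.

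By \cite{GH,He2}, the projections $X(\mu,b)_K\to X(\mu,b)_{K'}$ for $K\subset K'$ are surjective, and
\begin{equation}\label{eq:ekor}
\dim X(\mu,b)_K=\max\{\dim X_w(b)\mid w\in\Adm(\{\mu\})\cap{}^K\tW\}.
\end{equation}
By \cite[Theorem 6.1]{He1}, this depends only on $\Sigma$, the action of $\s$ on $\tS$, and $\mu,\nu_b,K$. \emph{We therefore assume that $F=\mathbb F_q((t))$ and that $\bG$ is adjoint and split over $\breve F$.} All names of types refer to this group.

The relative dimension of $\bK\Adm(\{\mu\})\bK\cap[b]$ is $\dim X(\mu,b)_K+\<\nu_b,2\rho\>$, and similarly for $\bI w\bI$ \cite{He3}. In particular, the generic class $[b_w]$ of $\bI w\bI$ satisfies $\dim X_w(b_w)=\ell(w)-\<\nu_{b_w},2\rho\>$. It increases with $w$ in the Bruhat order.

For $x=g\bK\in\Fl_K=\breve G/\bK$, put $A_x=g\bK\Adm(\{\mu\})\bK/\bK$. Let $p(x)$ be the image under $g$ of the barycenter of the face of $\mathfrak a$ of type $K$. With $\varphi=b\s$ we have $X(\mu,b)_K=\{x\mid\varphi x\in A_x\}$ and $p(\varphi x)=\varphi p(x)$. By \cite{KR1}, in any apartment containing both points,
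\begin{equation}\label{eq:perm}
y\in A_x\ \Longrightarrow\ p(y)-p(x)\in\Conv(W\mu).
\end{equation}
In type $A$, admissibility of a pair of lattice chains can be tested lattice by lattice \cite{HaN}.

If $\bG$ is $F$-simple, we put $r=\rk_F\bG=\sharp(\tS/\<\s\>)-1$. We write $\bG=\Res_{F_d/F}\bG'$ with $\bG'$ absolutely simple, $\s(v_1,\dots,v_d)=(\s'v_d,v_1,\dots,v_{d-1})$, and $\mu=(\mu_1,\dots,\mu_d)$. When $\mu\neq0$ we number the components so that $\mu_1\ne0$. We call $\mu$ \emph{concentrated} if all other $\mu_j$ vanish.

\subsection{Hodge--Newton decomposition}\label{sec:factors}
Let $J\subset\BS$ be minimal such that $(\mu,[b])$ is Hodge--Newton decomposable for $M_J$. Let $\mathfrak P_J^\s$ be the set of $\s$-stable semi-standard conjugates $P=MN$ of $P_J$. By \cite[Theorem 4.17]{GHN1}, the inclusions of flag varieties induce
\begin{equation}\label{eq:HN}
X(\mu,b)_K\cong\bigsqcup_{P\in\mathfrak P_J^\s/W_K^\s}X^M(\mu_P,b_P)_{K_M}.
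\end{equation}
The \emph{factors} of $(\bG,\mu,b)$ are the $F$-simple factors of $(M_{\rm ad},\mu_P,b_P)$ on which $\mu_P\neq0$. Up to isomorphism they do not depend on $P$ \cite[\S3.3]{HNY}. The $K_M$ give the \emph{induced levels}. So $\dim X(\mu,b)_K$ is the maximum over $P$ of the sum of the dimensions for the factors.

Each factor is \emph{irreducible}: its group is $F$-simple and $\<\mu-\nu_b,\o_o\>>0$ for all $o$. Indeed, write $\mu^\diamond-\nu_b=\sum c_i\a_i^\vee$ and suppose $c_i=0$ for some $i\in J$. Minimality gives $\<\nu_b,\a_i\>=0$, and then dominance of $\mu$ forces $c_j=0$ for all neighbors $j$ of $i$. So $\mu$ vanishes on that component of $J$.

\section{The essential gap function}

\subsection{Lattice points}
Put $\Lambda_o=\<\mu+\s(0),\o_o\>+\BZ$. As in \cite[\S2.3]{HNY}, call $o$ a lattice point of $[b]$ if $\<\nu_b,\o_o\>\in\Lambda_o$. We recall the following from \cite{Ch}, \cite[Proposition 3.9]{Sch} and \cite[\S1]{HNY}. Every orbit of simple roots on which $\nu_b\ne0$ is a lattice point. The number of lattice points is $\rk_F\bJ_b$. The fractional parts of the $\<\nu_b,\o_o\>$, measured from $\Lambda_o$, add up to half the number of the other orbits. Finally, \cite[(1.2)]{HNY} and the construction of $[b_{\mu,\max}]$ in \cite{HN} give
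$$l(b):=\mathrm{length}([b],[b_{\mu,\max}])=\sum_o\sharp\bigl(\Lambda_o\cap(\<\nu_b,\o_o\>,\<\mu,\o_o\>]\bigr).$$
By the definition of the essential gap, $\delta(\mu,b)=\<\mu-\nu_b,2\rho\>-l(b)$. The next lemma is a variant of \cite[(2.1)]{HNY}.

\begin{lemma}\label{lem:pick}
We have $\delta(\mu,b)=\sum_o\sharp\bigl(\Lambda_o\cap[\<\nu_b,\o_o\>,\<\mu,\o_o\>)\bigr)$, and $\delta$ is the sum of its values on the factors. In the irreducible case, let $i(b)$ be the corresponding count for the open intervals. Then
\begin{equation}\label{eq:pick}
\delta(\mu,b)=i(b)+\rk_F\bJ_b,\qquad l(b)=i(b)+r,\qquad \<\mu-\nu_b,2\rho\>=2i(b)+r+\rk_F\bJ_b.
\end{equation}
\end{lemma}

\begin{proof}
For a coset $\Lambda$ of $\BZ$, let $\psi$ vanish on $\Lambda$ and equal the fractional part minus $\frac12$ elsewhere. For $x\le y$,
$$2(y-x)=\sharp(\Lambda\cap(x,y])+\sharp(\Lambda\cap[x,y))+2\psi(y)-2\psi(x).$$
Sum this over $o$. The terms $\psi(\<\nu_b,\o_o\>)$ add up to zero by the facts above. Apply the same facts to $\mu=0$ and $b=1$. They show that the terms $\psi(\<\mu,\o_o\>)$ add up to zero, and that $\<\mu,\o_o\>\in\Lambda_o$ for exactly $\rk_F\bG$ orbits. This proves the formulas.

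The summand for $o$ depends only on $\<\mu-\nu_b,\o_o\>$ and on $\<\s(0),\o_o\>\bmod\BZ$. It vanishes if $o\not\subset J$. For $o\subset J$, both quantities are unchanged on passing to $M$. For the second, use \cite[Lemma 3.4]{HNY}: $\s(0)$ is replaced by a $W$-conjugate whose $\s_0$-average lies in the span of the coroots of $J$.
\end{proof}

\subsection{Twisted Coxeter elements}
Let $\bG$ be $F$-simple. For an orbit $o$, let $MN$ be the standard parabolic subgroup of type $\BS-o$, and put $h=\<\,\cdot\,,\o_o\>$. Let $\xi_o\in V$ be $\s_0$-invariant and central for $M$, with $h(\xi_o)=1$. Define
$$\iota_o=\<\xi_o,2\rho\>=2-\<\a_j^\vee,2\rho_M\>\quad(j\in o),\qquad c_o\in(0,1],\quad c_o\equiv-h(\s(0))\pmod\BZ.$$
Call $o$ \emph{special} if $c_o\iota_o=r+1$.

Let $\CT\subset V$ be the alcove of $M$ containing $\mathfrak a$. An \emph{$o$-element} is an element of $W_a\s\cap\tW_M\s_0$ that preserves $\CT$ and has Newton vector $-c_o\xi_o$. To obtain one, take $t^\lambda\s_0$ with $\lambda\in\s(0)+\BZ\Sigma^\vee$ and $h(\lambda)=-c_o$, and correct it by the affine Weyl group of $M$. A \emph{Coxeter element} is a product $s_{j_0}\cdots s_{j_r}\s$ with one $j_k$ from each $\s$-orbit in $\tS$.

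\begin{lemma}\label{lem:cox}
We have $c_o\iota_o\ge r+1$. If $o$ is special, every $o$-element is $W_a$-conjugate to a Coxeter element. Conversely, every Coxeter element is $W_a$-conjugate to an $o$-element for some special $o$.
\end{lemma}

\begin{proof}
Let $\theta\in\tW_M\s_0$ have Newton vector $-c_o\xi_o$. Its linear part permutes the roots $\Sigma_N$ of $N$, so
\begin{equation}\label{eq:walls}
\sum_{\a\in\Sigma_N}\bigl(\lfloor\<p,\a\>\rfloor-\lfloor\<\theta p,\a\>\rfloor\bigr)=c_o\iota_o\qquad(p\in V).
\end{equation}
If $\theta$ is an $o$-element, then $t^{c_o\xi_o}\theta$ has finite order, so it fixes some $p\in\CT$. Moving $p$ along $\xi_o$, we may assume it lies on no wall. By \eqref{eq:walls}, exactly $c_o\iota_o$ walls separate $p$ from $\theta p$. Hence $\theta$ is conjugate to some $w\s$ with $\ell(w)=c_o\iota_o$. Since $\theta$ has infinite order, $w$ involves every $\s$-orbit. This proves the first two claims.

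Let $\theta$ be a Coxeter element, and suppose that it fixes a point $p$. Its reflections take $\s p$ back to $p$ in steps $-y_j\a_j^\vee$, where $y_j$ is the value of $a_j$ at the current point. Averaging under the linear part of $\s$ gives a relation with coefficients $y_j$ among the averaged coroots. Up to scalars there is only one relation, and its coefficients are positive. So all $y_j$ have the same sign. Each step changes the squared distance to the barycenter of $\mathfrak a$ by a positive multiple of $y_j$, and the total change is zero. Thus all $y_j=0$. Then $\s p=p$ and $p$ lies on every wall of $\mathfrak a$, which is absurd.

So the Newton vector $v$ is nonzero. Conjugate $\theta$ so that $-v$ is dominant, and take an orbit $o$ of simple roots on which $v\ne0$. Then $\theta\in\tW_M\s_0$, so $h(v)=h(\theta(0))$ and hence $h(-v)\ge c_o$. Therefore
$$r+1\ge\<-v,2\rho\>=h(-v)\iota_o+\<-v,2\rho_M\>\ge c_o\iota_o\ge r+1.$$
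So $o$ is special and $v=-c_o\xi_o$. Some alcove is separated from its image by only $r+1$ walls, and by \eqref{eq:walls} none of them belongs to $M$. So $\theta$ preserves an alcove of $M$, which we conjugate to $\CT$.
\end{proof}

Let $o$ be special and $j\in o$. On each component of $\tS$ write $\sum m_ia_i=1$. For a $\s$-orbit $\bi\ni i$, let $m(\bi)$ be the sum of the marks of its nodes in one component. Define its \emph{label} by
\begin{equation}\label{eq:label}
n(\bi)=c_o\,m(\bi)/e(\bi),\qquad e(\bi)=\max(1,|\a_j|^2/|\a_i|^2).
\end{equation}

The numbers $r,c_o,\iota_o$ and the labels are the same for $\bG$ and $\bG'$. In Bourbaki's numbering, the values of $\iota$ at a single node $k$ are as follows.
\begin{itemize}
\item $A_{n-1}$: $n$. \quad $B_n$: $2n-k$, but $2n$ for $k=n$. \quad $C_n$: $2n-k+1$.
\item $D_n$: $2n-k-1$, but $2n-2$ for $k\ge n-1$. \quad $F_4$: $8,5,7,11$. \quad $G_2$: $5,3$.
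\item $E_6$: $12,11,9,7,9,12$. \ $E_7$: $17,14,11,8,10,13,18$. \ $E_8$: $23,17,13,9,11,14,19,29$.
\end{itemize}
For the larger orbits, $\iota$ is $n-k$ for $\{k,n-k\}$ in ${}^2A_{n-1}$ ($k<n/2$), and $n$ for $\{n-1,n\}$ in ${}^2D_n$. It is $3$ for $\{1,3,4\}$ in ${}^3D_4$, and $8$ and $5$ for $\{1,6\}$ and $\{3,5\}$ in ${}^2E_6$. Solving $c_o\iota_o=r+1$ gives Table \ref{tab}. There $\tau_u$ is the length zero element with $\tau_u(0)=\o_u^\vee$ (and $\tau_0=1$), and $\varsigma$ is the involution of the finite diagram.

\begin{table}[ht]
\small
\begin{tabular}{l|l|c|l}
$(\Sigma',\s')$ & special orbits & $c_o$ & orbits of label $1$\\ \hline
$A_{n-1},\tau_u$; \ $g=\gcd(u,n)$ & each $k$ with $uk\equiv g\bmod n$ & $g/n$ & all\\
$A_{2m},\varsigma$ & $\{m,m+1\}$ & $1$ & $0$\\
$A_{2m-1},\varsigma$; \ $m\ge2$ & $\{m-1,m+1\}$ & $1$ & $0,m$\\
$A_{2m-1},\tau_1\varsigma$; \ $m\ge2$ & $m$ & $1/2$ & all\\
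$B_n,\mathrm{id}$; \ $n\ge3$ & $n-1$ & $1$ & $0,1,n$\\
$B_n,\tau_1$; \ $n\ge3$ & $n$ & $1/2$ & all\\
$C_n,\mathrm{id}$ & $n$ & $1$ & all\\
$C_n,\tau_n$; \ $n$ odd & $n$ & $1/2$ & all\\
$C_n,\tau_n$; \ $n$ even & $n-1$ & $1/2$ & $0,n/2$\\
$D_n,\mathrm{id}$ & $n-2$ & $1$ & $0,1,n-1,n$\\
$D_n,\tau_1$ & each of $n-1$, $n$ & $1/2$ & all\\
$D_n,\tau_n$; \ $n$ odd & one of $n-1$, $n$ & $1/4$ & all\\
$D_n,\tau_n$; \ $n\ge6$ even & $n-3$ & $1/2$ & $0,1,n/2$\\
$D_n,\varsigma$ & $\{n-1,n\}$ & $1$ & $0,1$\\
$D_n,\tau_n\varsigma$; \ $n$ odd & $n-2$ & $1/2$ & $0,1$\\
$D_n,\tau_n\varsigma$; \ $n$ even & $\{n-1,n\}$ & $1/2$ & $n/2$\\
${}^3D_4$ & $\{1,3,4\}$ & $1$ & $0$\\
$E_6$ / $E_7$ / $E_8$, id & $4$ & $1$ & $0,1,6$ / $0,7$ / $0$\\
$E_6,\tau_1$ & $3$ & $1/3$ & $0,4$\\
$E_6,\varsigma$ & $\{3,5\}$ & $1$ & $0$\\
$E_7,\tau_7$ & $5$ & $1/2$ & $0,2$\\
$F_4$ / $G_2$, id & $2$ & $1$ & $0,4$ / $0,1$
\end{tabular}
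\medskip
\caption{In type $D_n$ we take $n\ge4$. In the last column an orbit is named by one of its nodes.}\label{tab}
\end{table}

\subsection{The case $\delta=1$}
\begin{definition}
Let $\bG$ be $F$-simple. We call $(\bG,\mu,b)$ \emph{axial} if, for some special $o$, the coweight $\mu$ vanishes on the simple roots outside $o$ and $\nu_b=\mu^\diamond-c_o\xi_o$. We call it \emph{sporadic} if $b$ is basic, $\bG'$ has type $(A_{n-1},\tau_u)$, and up to duality $(n,u,\sum\mu_j)$ is one of
$$(2,0,3\o_1^\vee),\ (3,0,2\o_1^\vee),\ (5,0,\o_2^\vee),\qquad (2,1,2\o_1^\vee),\ (3,1,\o_1^\vee),\ (4,2,\o_1^\vee).$$
\end{definition}

If $\mu$ is supported on a special orbit $o$ and $\<\mu,2\rho\>\ge r+1$, then the axial class exists. It is represented by $b\s=t^\mu\theta$, for any $o$-element $\theta$.

\begin{proposition}\label{prop:delta}
A triple is irreducible with $\delta=1$ if and only if it is axial or sporadic.
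\end{proposition}

\begin{proof}
Axial and sporadic triples are irreducible. By \eqref{eq:pick}, an irreducible triple has $\delta=1$ in exactly two cases. Either $\<\mu-\nu_b,2\rho\>=r+1$, or $\rk_F\bJ_b=0$ and $\<\mu-\nu_b,2\rho\>=r+2$.

In the first case $i(b)=0$ and $[b]$ has a single lattice point $o$. So $\nu_b\in\BR\xi_o$ and $h(\mu-\nu_b)=c_o$. Hence $r+1=c_o\iota_o+\<\mu,2\rho_M\>$, and the triple is axial by Lemma \ref{lem:cox}. The converse is immediate.

In the second case $\bJ_b$ is anisotropic. This means that $b$ is basic, $\bG'$ has type $(A_{n-1},\tau_u)$, and $u+\deg\sum\mu_j$ is prime to $n$. The remaining condition is $\<\mu,2\rho\>=\gcd(u,n)+1$. Now $\<\o_k^\vee,2\rho\>=k(n-k)\ge n-1$. So for $u=0$ we need $n\le3$ or $k(n-k)=n+1$, and for $u\ne0$ we need $n\le4$. This gives the sporadic list.
\end{proof}

\section{Affine Deligne--Lusztig varieties}

\subsection{Monotonicity}
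The following says that $\dim X(\mu,b)_K-\delta(\mu,b)$ does not increase with $[b]$. It is used only for Theorem \ref{C}.

\begin{proposition}\label{prop:mono}
For $[b]\le[b']$ in $B(\bG,\{\mu\})$,
$$\dim X(\mu,b)_K\ge\dim X(\mu,b')_K+\gap([b],[b']).$$
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $\bK\Adm(\{\mu\})\bK\cap[b']$ of maximal dimension, and let $y\in Z$. The set $Z$ is stable under $\s$-conjugation by the connected group $\bI$. By \cite{He2}, $[b]$ lies in the closure of $[b']$. So there are a valuation ring $R$ over $\overline{\mathbb F}_q$, with algebraically closed fraction field $k'$, and an element $x\in\bG(R((t)))$ with generic class $[b']$ and special class $[b]$.

Write $x=g^{-1}y\s(g)$ over $k'((t))$. The affine flag variety is ind-proper, so $g=ig_0$ with $i\in\bI(k')$ and $g_0\in\bG(R((t)))$. The $R$-point $g_0x\s(g_0)^{-1}=i^{-1}y\s(i)$ shows that $\overline Z$ meets $[b]$. By purity \cite{Ha2}, applied as in \cite[Proposition 3.1]{HNY}, the codimension of $\overline Z\cap[b]$ in $\overline Z$ is at most $\mathrm{length}([b],[b'])$. Now use the relative dimensions recalled in \S\ref{sec:group}.
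\end{proof}

\subsection{Axial triples}
From here through \S\ref{sec:axial}, the triple is axial. Fix an $o$-element $\theta$, and put $\varphi=t^\mu\theta=b\s$ and $c=c_o$. Let $C\subset V$ be the cone spanned by $\Sigma_N^\vee$. It is stable under $W_M$ and $\s_0$, it contains $\xi_o$ in its interior, and $h>0$ on $C-\{0\}$. Since $\mu$ is dominant and central for $M$, we have $\Conv(W\mu)\subset\mu-C$.

\begin{lemma}\label{lem:tube}
If $p\in V$ and $p-\theta p\in C$, then $p\in\overline\CT$.
\end{lemma}

\begin{proof}
The claim does not involve $\mu$, so we may take $\mu$ large on all roots in $o$. There is $p_0\in\CT$ with $p_0-\theta p_0=c\xi_o$. Suppose $p\notin\overline\CT$. Then the segment $[p_0,p]$ meets a wall of $\CT$ at a point $p_1$ with $p_1-\theta p_1$ in the interior of $C$. Let $s$ be the reflection in this wall.

The Newton vector of $\theta s$ is the average of $\theta p_1-p_1$ under its linear part. So it equals $-v$, with $v$ in the interior of $C$ and $h(v)=c$. It follows that the class $[b']$ of $t^\mu\theta s$ lies in $B(\bG,\{\mu\})$, is irreducible, and is $\ge[b]$. Lemma \ref{lem:pick} gives $\rk_F\bJ_{b'}\le\delta(\mu,b')\le1$.

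The fixed space of the linear part of an element of $\tW\s$ gives a split torus in its centralizer. So the linear part $u$ of $\theta$ fixes only $\BR\xi_o$. The root $\a$ of $s$ vanishes on this line, hence $\a^\vee=u^{-1}z-z$ for some $z$. Since $|u^{-1}z|=|z|$, we get $s_\a z=u^{-1}z$. Thus $us_\a$ fixes both $\xi_o$ and $z$, and $\rk_F\bJ_{b'}\ge2$. This is a contradiction.
\end{proof}

Let $T$ denote the maximal torus over $\overline{\mathbb F}_q$. Its fixed points in $\Fl_K$ are the points $w\bK$ with $w\in\tW$. Put $Z_x=A_x\cap N(\breve F)\varphi x$.

\begin{proposition}\label{prop:Z}
We have $\dim X(\mu,b)_K=\max_x\dim Z_x$, where $x$ runs over the $T$-fixed points of $\Fl_K$.
\end{proposition}

\begin{proof}
The flag variety is the disjoint union of the orbits $N(\breve F)x$ with $x\in M(\breve F)\tW\bK/\bK$. Put $f(n)=\varphi^{-1}(n)^{-1}n$, where $\varphi$ acts on $N(\breve F)$ by conjugation. Then $nx\in X(\mu,b)_K$ if and only if $\varphi(f(n)x)\in Z_x$.

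Suppose $Z_x\ne\emptyset$. Contracting by the center of $M$ gives $\varphi x\in A_x$. Retract the building of $M$ onto $V$ along the Iwahori subgroup of $\CT$, and let $p$ be the image of $p(x)$. The retraction commutes with $\varphi$, and it folds a segment into a path whose directions are $W_M$-conjugate. So \eqref{eq:perm} gives $\varphi p-p\in\Conv(W\mu)$, whence $p-\theta p\in C$. By Lemma \ref{lem:tube}, $p\in\overline\CT$. The Iwahori subgroup fixes $\overline\CT$, so $p(x)=p$ and $x$ is $T$-fixed.

Fix such an $x$. On a line in $V$ along which $\varphi$ translates by $\nu_b\in\BR_{\ge0}\xi_o$, take a point $p_1$. Let $N_1$ be its stabilizer in $N(\breve F)$, and let $N_0$ be a deep congruence subgroup of $N_1$. Both are stable under $\varphi^{-1}$. The groups $N_1$ exhaust $N(\breve F)$ as $p_1$ moves in the direction $\xi_o$.

On the perfection of $N_1/N_0$, the Lang map $f$ is surjective with finite fibers. Indeed, on the graded pieces of the central filtration by root height in $o$, it has the form $1-\psi$ with $\psi$ a $\s^{-1}$-linear map. So taking preimages under $f$ preserves dimension. Hence $\dim(X(\mu,b)_K\cap N(\breve F)x)=\dim Z_x$.
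\end{proof}

We record three tools for constructing subvarieties of $Z_x$.
\begin{enumerate}
\item[(i)] Let $a$ be an affine root with gradient $\a$, with $\<\mu,\a\>>0$ and $a(p(x))\le1$. Then $t^\mu U_{-a}t^{-\mu}=U_{-a+\<\mu,\a\>}$ fixes $x$. So the closed set $t^{-\mu}A_x$, which contains $x$, is stable under $U_{-a}$. Note that $t^{-\mu}Z_x=t^{-\mu}A_x\cap N(\breve F)\theta x$.
\item[(ii)] The linear part of $\theta$ permutes cyclically the coefficients of a root at the nodes of $o$. So by moving a configuration by a power of $\theta$, we can arrange $\<\mu,\a\>>0$ for any one of its roots $\a\in\Sigma_N$.
\item[(iii)] We may take $\theta(v_1,\dots,v_d)=(\theta'v_d,v_1,\dots,v_{d-1})$, with $\theta'$ an $o$-element of $\bG'$. Using $x=(x',\dots,x')$, any lower bound for $(\bG',\mu_1,\theta')$ obtained from (i) holds for $\bG$.
\end{enumerate}

\subsection{Maximal parahoric levels}
For a $\s$-orbit $\bi$, let $p_\bi$ be the barycenter of the face of $\mathfrak a$ of type $\tS-\bi$. So $a_i(p_\bi)$ is $1/m(\bi)$ for $i\in\bi$, and $0$ otherwise.

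\begin{proof}[Proof of Theorem \ref{B}(1)]
\emph{Upper bound.} Let $p=p(x)$, and let $y$ be a $T$-fixed point of $\overline{Z_x}$. Fixed points in the closure of an orbit $N(\breve F)z$ lie over $p(z)+C$. (A bounded part of $N(\breve F)$ fixes $t^\lambda z$ for a large multiple $\lambda$ of $\xi_o$; apply \eqref{eq:perm} to $-\lambda$.) So $q=p(y)-\mu$ satisfies $q-\theta p\in C$. Also $p-q\in C$ by \eqref{eq:perm}. Hence
$$q-\theta q=(q-\theta p)+(\theta p-\theta q)\in C.$$
By Lemma \ref{lem:tube}, $q$ and $p(y)$ lie in $\overline\CT$.

Consider a connected component of the locus in $\overline{Z_x}$ fixed by the connected center of $M$. Its $T$-fixed points are conjugate under the affine Weyl group of $M$, so there is only one. Being projective, the component is a point. Therefore $\overline{Z_x}$ is the union of finitely many affine varieties $\overline{Z_x}\cap N(\breve F)y$, with $y$ fixed by $T$.

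In an irreducible projective variety of positive dimension, the complement of a dense affine open set is nonempty of codimension one. By induction we find $T$-fixed points $y_0,\dots,y_k$ with $k=\dim Z_x$ and $p(y_{j+1})-p(y_j)\in C-\{0\}$. Their heights $h(p(y_j))$ lie in $[h(\varphi p),h(p+\mu)]$, an interval of length $c$.

The $y_j$ are $W_a$-conjugate. So the differences of their heights lie in the group generated by the numbers $a(p_\bi)h(\a^\vee)$, where $a$ is an affine root with gradient $\a$. These numbers are multiples of $e(\bi)/m(\bi)=c/n(\bi)$. Indeed, if $e(\bi)>1$, then the roots in $\bi$ are short and those in $o$ are long. In that case $e(\bi)$ divides $h(\a^\vee)$ for short $\a$, and it divides the coefficients of $a$ at $\bi$ for long $\a$. Hence $k\le n(\bi)$.

\emph{Lower bound.} By \eqref{eq:lower} and (iii), we may assume $n(\bi)\ge2$ and $d=1$. Then the special orbit is unique. We claim that there is a simply laced path $i_0,\dots,i_l$ in $\tS$, with $i_0\in\bi$ and all nodes in distinct orbits, such that the sums
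$$S_k=n(i_0)-n(i_1)+\dots+(-1)^kn(i_k)$$
take all the values $1,\dots,n(\bi)$. By Table \ref{tab} and \eqref{eq:label}, there is a path with labels $(2,\dots,2,1)$ or $(n,n-1,\dots,1)$, with five exceptions. For node $2$ of split $E_7$ and node $1$ of ${}^2E_6$, use the labels $(2,4,3)$. For the nodes $1,2,3$ of $E_8$, use $(2,4,6,3)$, $(3,6,5,4,3)$ and $(4,6,5,4,3,2,1)$. This proves the claim.

Consider a Coxeter element $(s_{i_0}s_{i_2}\cdots)\,w\s\,(s_{i_1}s_{i_3}\cdots)$, where $w$ accounts for the remaining orbits. By Lemma \ref{lem:cox} we may take $\theta$ conjugate to it. We transport $\mathfrak a$, the $a_i$ and the $p_\bj$ by this conjugation. If $i_k\in\bj$, then $s_{i_k}p_\bj$ equals $\theta p_\bj$ for even $k$ and $\theta^{-1}p_\bj$ for odd $k$. Since $\theta$ lowers $h$ by $c$, we get $h(\a_{i_k}^\vee)=(-1)^ke(\bi)n(i_k)$. So the gradient $\beta_k$ of the affine root $\gamma_k=a_{i_0}+\dots+a_{i_k}$ has $h(\beta_k^\vee)=e(\bi)S_k$.

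Choose a set of indices $E\ni0$ on which $S_k$ takes each value $1,\dots,n(\bi)$ once. For $k,k'\in E$ we have $\beta_k\in\Sigma_N$, and $\beta_k-\beta_{k'}\in\Sigma_N$ if $S_k>S_{k'}$. Applying (ii) to the root with $S_k=1$, we may assume $\<\mu,\beta_k\>>0$ for all $k\in E$.

Let $x$ be the base point, so that $p(x)=p_\bi$. Its orbit under the group of type $A_{l+1}$ attached to the path is $\mathbb P^{l+1}$, with coordinate points $x$ and $s_{\gamma_k}x$. By (i), $t^{-\mu}A_x$ contains the linear subspace spanned by $x$ and the $s_{\gamma_k}x$ with $k\in E$. The affine chart of this subspace at $s_{\gamma_0}x=\theta x$ is swept out by $U_{\gamma_0}$ and the $U_{\gamma_0-\gamma_k}$. These groups lie in $N(\breve F)$. So $\dim Z_x\ge\sharp E=n(\bi)$.
\end{proof}

\section{Classification of one-dimensional ADLV}

\subsection{Narrow levels}
Let $I$ be the set of $\s$-orbits in $\tS-K$. In the sporadic case we give every orbit the label $1$.

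\begin{definition}\label{def:narrow}
A level $K$ for an axial or sporadic triple is \emph{narrow} if all orbits in $I$ have label $1$, and either $\sharp I=1$, or $\mu$ is concentrated and one of the following holds.
\begin{enumerate}
\item[(a)] In the affine diagram of $\bG'$, any two nodes from different members of $I$ are adjacent.
\item[(b)] $\bG'$ has type $(A_{n-1},\tau_u)$, and $\mu_1$ is a multiple of $\o_1^\vee$ or $\o_{n-1}^\vee$.
\item[(c)] $\bG'$ has type $(D_n,\varsigma)$ with $n\ge3$, where $D_3=A_3$, and $\mu_1$ is a multiple of $\o_{n-1}^\vee$ or $\o_n^\vee$.
\end{enumerate}
\end{definition}

\subsection{The axial case}\label{sec:axial}
\begin{lemma}\label{lem:orth}
Assume that all orbits in $I$ have label $1$, and let $k=\dim X(\mu,b)_K$. Then there are a subset $I'\subset I$ of size $k$, a coweight $\mu'\in W\mu$, and affine roots $a_\bi$ for $\bi\in I'$, with the following properties. Their gradients are pairwise orthogonal and positive on $\mu'$, and $a_\bi(p_\bi)>0=a_\bi(p_\bj)$ for $\bi\ne\bj$ in $I'$. Moreover, for $\bi\neq\bj$, no node of $\bi$ in the support of $a_\bi$ is adjacent to a node of $\bj$ in the support of $a_\bj$.
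\end{lemma}

\begin{proof}
Let $Z$ be a $k$-dimensional component of some $\overline{Z_x}$. Let $x_\bi$ be the image of $x$ at level $\tS-\bi$, and put $q_\bi=p(x_\bi)$. Then $Z$ injects into $\prod_I\overline{Z_{x_\bi}}$, and each factor has dimension at most one by Theorem \ref{B}(1). So for some $I'$ of size $k$, $Z$ maps onto a product of curves indexed by $I'$.

These curves are stable under $T$ and loop rotation. The orbit $N(\breve F)\varphi x_\bi$ is a product of root subgroups whose characters for this larger torus are pairwise non-proportional. So each curve is the closure of the orbit of $\varphi x_\bi$ under one root subgroup. By the proof of Theorem \ref{B}(1), its second fixed point has height $h(q_\bi+\mu)$. By \eqref{eq:perm}, that point therefore lies over $q_\bi+\mu$. Thus $\theta q_\bi=s_{a_\bi}q_\bi$ for an affine root $a_\bi$ with $a_\bi(q_\bi)>0$. Its gradient $\a$ satisfies $\mu-a_\bi(q_\bi)\a^\vee\in\Conv(W\mu)$, which forces $\<\mu,\a\>>0$.

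The four pairs in $\{q_\bi,\theta q_\bi\}\times\{q_\bj,\theta q_\bj\}$ all come from $T$-fixed points of $t^{-\mu}Z$. So they are all at the same distance. This gives $a_\bi(q_\bj)=a_\bi(s_{a_\bj}q_\bj)=0$, and hence orthogonality. Now move $x$ to the base point by $\tW$.

The support of $a_\bi$ is connected and misses $\bj$, and symmetrically. Suppose there were adjacent nodes $i,j$ as in the last claim. If the diagram is a tree, the two supports lie on opposite sides of the edge $ij$, and the inner product is negative. If it is a cycle and $j=i+1$, the gradients have the form $\epsilon_s-\epsilon_{i+1}$ and $\epsilon_{i+1}-\epsilon_{s'}$. In neither case are they orthogonal.
\end{proof}

For lower bounds we use the following notion. A \emph{$k$-cube} consists of a $T$-fixed point $x$ at a level $K'\supset K$, and $k$ pairwise orthogonal simple affine roots of an alcove having $x$ as a face. We require that these roots do not vanish at $p(x)$, that their gradients are positive on $\mu$, and that the product of their reflections takes $x$ to $\theta x$. By (i), $t^{-\mu}A_x$ then contains the corresponding $(\mathbb P^1)^k$, whose open cell at $\theta x$ lies in $N(\breve F)\theta x$. So a $k$-cube gives
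$$\dim X(\mu,b)_K\ge\dim X(\mu,b)_{K'}\ge k.$$

The next proposition contains Theorem \ref{B}(2).

\begin{proposition}\label{prop:A}
Let $\mu$ be concentrated. If $\bG'$ is split, let $\kappa$ be the largest number of pairwise non-adjacent nodes of $\bG'$ outside $K$. Otherwise let $\kappa=\sharp I$. Then $\dim X(\mu,b)_K$ equals $\min(k,n-k,\kappa)$ in type $(A_{n-1},\tau_u)$ with $\mu_1=m\o_k^\vee$, and equals $\kappa$ in type $(C_n,\mathrm{id})$.
\end{proposition}

\begin{proof}
The upper bounds follow from Lemma \ref{lem:orth}, since at most $\min(k,n-k)$ pairwise orthogonal roots are positive on $\o_k^\vee$. For the lower bounds assume $d=1$. In type $C_n$, a Coxeter element that begins with $\kappa$ commuting reflections outside $K$ gives a $\kappa$-cube.

In type $A$, put $g=\gcd(u,n)$ and $L=n/g$. A vertex $v\in\BZ^n/\BZ(1,\dots,1)$ in $\overline\CT$ is determined by
$$(s,y)=(v_1+\dots+v_n,\ v_1+\dots+v_k)\in\BZ^2/\BZ(n,k).$$
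Its type is $s\bmod n$ and its height is $y-ks/n$. So $\theta$ acts by adding $(u,(uk-g)/n)$.

Let $\eta:\BZ\to\BR$ satisfy $\eta(s+g)=\eta(s)+k$ and $0<\eta(s+1)-\eta(s)<L$. The points $(s,\lfloor\eta(s)/L\rfloor)$ are the vertices of an alcove $\mathfrak c_\eta$, and $\theta\mathfrak c_\eta=\mathfrak c_{\eta-1}$. Suppose $\eta$ is integral on an orbit $\bi\in\BZ/g$. Since $k$ is prime to $L$, exactly one $s\in\bi$ modulo $n$ has $\eta(s)\in L\BZ$. The vertices of type $\bi$ of the two alcoves differ only at this $s$, and there they differ by the reflection in the opposite wall of $\mathfrak c_\eta$. Two such $s$ are never consecutive. So if $\eta$ is integral on $j$ members of $I$, we get a $j$-cube.

Let $\Delta_1,\dots,\Delta_j$ be the cyclic gaps between $j$ members of $I$ in $\BZ/g$. By linear interpolation, $\eta$ exists once $k=\sum y_i$ with integers $0<y_i<L\Delta_i$. This is possible when $j\le k\le n-j$ and all $L\Delta_i\ge2$.
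\end{proof}

\begin{proposition}\label{prop:axial}
For an axial triple, $\dim X(\mu,b)_K=1$ if and only if $K$ is narrow.
\end{proposition}

\begin{proof}
By Theorem \ref{B}(1) and the surjectivity of the projections, we may assume that all labels in $I$ are $1$ and that $\sharp I\ge2$.

Let $K$ be narrow, and suppose the dimension is at least $2$. Lemma \ref{lem:orth} gives two orthogonal roots in the first component, both positive on $\mu'$. In case (a), this contradicts the last claim of the lemma. In case (b), no two such roots are orthogonal. In case (c), we have $I=\{0,1\}$, $p_0=0$ and $p_1=\epsilon_1$. So the gradients are $-\epsilon_1\pm\epsilon_j$ and $\epsilon_1\pm\epsilon_j$, with the same sign. They cannot both be positive on a multiple of $(\pm\frac12,\dots,\pm\frac12)$.

Now let $K$ not be narrow. We construct a $2$-cube. If $o$ has only one node in $\bG'$, then each nonzero $\mu_j$ is positive on all roots of $\Sigma_N$ in its component. Otherwise, since two orbits have label $1$, Table \ref{tab} leaves the types $(A_{2m-1},\varsigma)$ and $(D_n,\varsigma)$. There $o$ has two nodes in $\bG'$, and the roots we use have $h(\a^\vee)=1$. Such a root involves exactly one of the two nodes, which we call its \emph{color}. The element $\theta'$ exchanges the colors.

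\emph{Case 1: $\mu_e\ne0$ for some $e>1$.} Take $\theta$ as in (iii). By Lemma \ref{lem:cox}, there is a gallery $(\mathfrak c_l)_{l\in\BZ}$ for $\bG'$ with $\mathfrak c_{l+r+1}=\theta'\mathfrak c_l$, in which any $r+1$ consecutive walls have types in distinct orbits. Fix $\bi\ne\bj$ in $I$. Let $l<l'$ be successive indices for which the step leaving $\mathfrak c_l$, respectively $\mathfrak c_{l'}$, has type in $\bi\cup\bj$.

Consider the alcove whose first $e-1$ components are $\mathfrak c_{l'}$ and whose other components are $\mathfrak c_l$. The element $\theta$ moves its face of type $\tS-\bi-\bj$ by two reflections: that of step $l'$ in component $1$, and that of step $l$ in component $e$. If colors matter, those of the successive steps of type $\bi\cup\bj$ form the pattern $\cdots++--++--\cdots$. This contains every ordered pair. So a suitable $l$ gives a $2$-cube.

\emph{Case 2: $\mu$ is concentrated.} Assume $d=1$. Proposition \ref{prop:A} handles type $(A_{n-1},\tau_u)$. In the other types, choose non-adjacent nodes $i,j$ in different members of $I$, and a Coxeter element beginning with $s_is_j$. We may take $\theta$ conjugate to it, because the special orbit is unique. The one exception is $(D_n,\tau_1)$, where we first apply $\varsigma$ if necessary. This gives a $2$-cube unless $\mu$ vanishes on one of the two colors.

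Since (c) fails, only $(A_{2m-1},\varsigma)$ with $m\ge3$ and $I=\{0,m\}$ remains. Take $\theta=s_ms_0s_1\cdots s_{m-1}\s$, up to conjugation. We have
$$s_1s_0\,\theta\, s_0s_1=s_0s_ms_2\cdots s_{m-1}s_{2m-1}\s.$$
So we may use either of the alcoves $\mathfrak a$ and $s_0s_1\mathfrak a$. The resulting pairs of roots are $(a_0,a_m)$ and $(s_0s_1a_0,a_m)=(\theta a_0,a_m)$. In one of them the two colors agree. By (ii), that pair gives a $2$-cube.
\end{proof}

\subsection{The sporadic case}
\begin{proposition}\label{prop:spor}
For a sporadic triple, $\dim X(\mu,b)_K=1$ if and only if $K$ is narrow.
\end{proposition}

\begin{proof}
The dimension is at least $1$ by \eqref{eq:lower}. We describe points by decreasing lattice chains $(\Lambda_s)$ of fixed volumes, one for each component. When $\mu_j=0$, the $j$-th chain is determined by the previous one, so we omit it. For concentrated $\mu$ this leaves one chain and the operator $\Phi=(b\s)^d$.

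Let $u=0$ and let $\mu$ be concentrated. As in \cite{dJO}, use vectors $e_j$ with $te_j=e_{j+n}$ and $\Phi e_j=e_{j+\deg\mu}$. Let $E_s$ be the lattice spanned by the $e_j$ with $j\ge s$. The condition on $\Lambda_s$ is stability under $\Phi$, and for $n=5$ also under $t\Phi^{-1}$. In each case $\Lambda_s$ is stable under shifts by $2$ and by $3$. So if $j$ is maximal with $\Lambda_s\subset E_j$, then $\Lambda_s\supset E_{j+2}$. The solutions with the volume of $E_s$ therefore form the line $E_{s+1}\subset\Lambda_s\subset E_{s-1}$.

If $\Lambda_s\ne E_s$, then $\Lambda_{s+1}\subset\Lambda_s\cap E_s=E_{s+1}$. Lattices of non-adjacent types vary independently. So the dimension is the largest number of pairwise non-adjacent nodes outside $K$, as required.

Let $u=0$ and let $\mu$ not be concentrated. If $\sharp I=1$, then $K$ is hyperspecial and the dimension is $\delta=1$. Otherwise take $s\ne s'$ outside $K$. Here $\mu_j=k_j\o_1^\vee$ with $k_j\ge1$, and $b\s$ maps the $(j-1)$-th component to the $j$-th, shifting indices by $k_j$. The conditions are $b\s\Lambda^{(j-1)}_\bullet\subset\Lambda^{(j)}_\bullet$. Start from the chains $E_\bullet$, and vary $\Lambda_s$ in one component and $\Lambda_{s'}$ in another. In each condition one of the two lattices is standard, so all conditions hold. This gives a surface.

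Let $u\ne0$. Every level is narrow, so we must show $\dim X_w(b)\le1$ for all admissible $w$. Take $b=\tau$ of length zero. Since $\bJ_b$ is anisotropic, $\tau\s$ is transitive on $\tS$. So for $s\in\tS$, the element $s\tau\s$ is a Coxeter element for the Frobenius $\tau\s$, and it is not basic by Lemma \ref{lem:cox}. Hence $\ell(w)>0$ implies $[b_w]\ne[b]$ and $\dim X_w(b)<\ell(w)$. This settles $\ell(w)\le2$.

Only the translations for $n=4$ remain. There $\Phi$ has slope $3/4$ and $\Phi\Lambda_s\subset\Lambda_{s+2}$. For a translation, three of the four maps $\Lambda_s/\Lambda_{s+1}\to\Lambda_{s+2}/\Lambda_{s+3}$ are bijective. So $t^{-1}\Phi^2$ is bijective on some $\Lambda_s/\Lambda_{s+1}$. But it is topologically nilpotent. Hence $X_w(b)=\emptyset$.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{A}]
By \cite[Theorem 4.4]{HNY}, a factor has $\delta=0$ exactly when it is of extended Lubin--Tate type, and then it has dimension zero at every level. By \eqref{eq:lower}, any other factor has dimension at least $\delta\ge1$ at every level. So by \eqref{eq:HN}, condition (1) says that there is exactly one other factor, that it has $\delta=1$, and that it has dimension one at all induced levels. Now apply Lemma \ref{lem:pick} and Propositions \ref{prop:delta}, \ref{prop:axial} and \ref{prop:spor}.
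\end{proof}

\subsection{Examples}
\begin{example}
Let $\bG=\mathrm{GL}_{2k}$ with $k\ge2$, let $\mu=\o_k^\vee$, and let $b$ have slopes $\frac{k-1}k$ and $\frac1k$. Then $\delta=1$, and $\dim X(\mu,b)_K$ takes every value from $1$ to $k$ as $K$ varies.
\end{example}

\begin{example}
For $\mathrm{GSp}_{2g}$ with $g\ge2$, $\mu$ minuscule and slopes $\frac{g-1}g,\frac1g$, we get a curve exactly when $\tS-K$ is one node or two adjacent nodes. At Iwahori level the dimension is $\lfloor g/2\rfloor+1$. Adding $\<\nu_b,2\rho\>$ gives $\lfloor g^2/2\rfloor$, which is the dimension of the $p$-rank zero locus found in \cite{GY}.
\end{example}

\begin{example}
For the axial class of $(E_8,m\o_4^\vee)$, the maximal parahoric levels give the dimensions $1,2,3,4,5,6,4,2,3$. Only the hyperspecial level gives a curve.
\end{example}

\section{Independence of the level}
We prove Theorem \ref{C}, so now $\s=\s_0$. The dimension is $\delta$ for $K=\BS$ and is largest for $K=\emptyset$. Hence (1) and (2) are equivalent. To compare (2) with (3), we may assume by \eqref{eq:HN} and Lemma \ref{lem:pick} that the triple is irreducible.

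\subsection{Proof of $(3)\Rightarrow(2)$}
We adapt the argument of \cite{KL}. Up to finitely many copies, $X=X(\mu,b)_\emptyset$ consists of the complete lattice chains of fixed volumes with $\Phi\Lambda_s\subset\Lambda_s$. Here $\Phi=(b\s)^d$ has positive slopes, by irreducibility. We claim that the local dimension of $X$ is constant.

Varying only $\Lambda_s$ gives a projective line, which we call an $s$-line. The operator $\Phi$ is nilpotent on $\Lambda_{s-1}/\Lambda_{s+1}$. So an $s$-line through a point of $X$ either lies in $X$ or meets $X$ only in that point. The first case occurs on the zero locus $D$ of the map $\Lambda_{s-1}/\Lambda_s\to\Lambda_s/\Lambda_{s+1}$ induced by $\Phi$, which is a section of a line bundle.

Let $y\neq y'$ be points of $X$ on an $s$-line, and let $Y$ be a component of $X$ through $y$. A component $Y_0$ of $Y\cap D$ through $y$ has dimension at least $\dim Y-1$. If $Y_0$ is a union of $s$-lines, then $y'\in Y$. Otherwise, the $s$-lines meeting $Y_0$ sweep out an irreducible subvariety of $X$ through $y'$, of dimension at least $\dim Y$. By symmetry, $\dim_yX=\dim_{y'}X$.

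Any two chains $\Lambda_\bullet,\Lambda'_\bullet$ in $X$ are joined by a minimal gallery. Each step replaces some $\Lambda_s$ by a lattice $\Lambda_{s+1}+(\Lambda_{s-1}\cap\Lambda'_j)$, so the gallery stays in $X$. This proves the claim.

By \cite{KR2}, there is a lattice $\Lambda_0$ such that $\Phi\Lambda_0$ has relative position exactly $m\o_1^\vee$. Then $\Phi$ is nilpotent of corank one on $\Lambda_0/t\Lambda_0$, so it preserves a unique flag. Thus a nonempty open subset of $X$ injects into $X(\mu,b)_\BS$. Hence $\dim X\le\delta(\mu,b)$. \qed

\subsection{Proof of $(2)\Rightarrow(3)$}
Let $w\in\Adm(\{\mu\})$, and let $J_w$ be the union of the orbits $o$ with $\<\mu-\nu_{b_w},\o_o\>>0$. There are at most $l(b_w)$ of them, since now $\<\mu,\o_o\>\in\Lambda_o$. By \eqref{eq:HN}, $w$ is admissible for one of the pairs $(M,\mu_P)$ attached to $[b_w]$. So there is $z\in W^\s$ with
\begin{equation}\label{eq:z}
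z^{-1}wz\in t^{\mu+\BZ\Sigma^\vee_{J_w}}W_{J_w}.
\end{equation}

Fix a node $k_1$ with $\<\mu,\a_{k_1}\>>0$. Consider sequences $k_1,\dots,k_n$ in $\BS$ whose nodes lie in distinct orbits, each node after the first being adjacent to an earlier one. Put $u_j=s_{k_j}\cdots s_{k_1}$ and $\lambda_j=u_j\mu$. Then $\<\lambda_{j-1},\a_{k_j}\>>0$, so $t^\mu u_n^{-1}$ lies in ${}^\BS\tW$ and has length $\<\mu,2\rho\>-n$. For $0\le e\le n$, the element
$$w=u_{n-e}t^\mu u_n^{-1}\le t^{\lambda_n}$$
is admissible, of length $\<\mu,2\rho\>-e$.

We claim that $[b_w]\ge[b]$. Extend the sequence to meet all $r$ orbits, and put $w'=t^\mu u_r^{-1}\le w$. By \eqref{eq:ekor} for $K=\BS$, we have $\dim X_{w'}(b_{w'})\le\delta(\mu,b_{w'})$, that is, $l(b_{w'})\le r$. The element $u_r^{-1}\s$ fixes no nonzero vector \cite[\S7]{Sp}, so \eqref{eq:z} gives $J_{w'}=\BS$. By \eqref{eq:pick}, $i(b_{w'})=0$. Hence $\<\nu_b,\o_o\>\le\<\nu_{b_{w'}},\o_o\>$ at every lattice point $o$ of $[b]$. These include all orbits on which $\nu_b\ne0$, which suffices for $\nu_b\le\nu_{b_{w'}}$. The claim follows.

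By (2) and Proposition \ref{prop:mono}, we get $\dim X_w(b_w)\le\delta(\mu,b_w)$, that is, $l(b_w)\le e$. So by \eqref{eq:z} there are $z\in W^\s$ and a union $J'$ of at most $e$ orbits with
\begin{equation}\label{eq:face}
z^{-1}\lambda_{n-e}\in W_{J'}\mu,\qquad z^{-1}u_{n-e}u_n^{-1}z\in W_{J'}.
\end{equation}
We use this for $e=0,1,2$.

\emph{Step 1: $e=0$.} Every $\lambda_j$ lies in $W^\s\mu$, so the $\s$-averages of $\lambda_{j-1}$ and $\lambda_j$ have the same norm. This reads
$$\<\lambda_{j-1},\a_{k_j}\>=\varepsilon\sum_{k}\<\lambda_{j-1},\a_k\>.$$
Here $k$ runs over the orbit of $k_j$, and $\varepsilon$ is $1$ if the roots of this orbit are pairwise orthogonal and $2$ otherwise. Each summand is at least $\<\mu,\a_k\>\ge0$. So $\varepsilon=1$, and both $\lambda_{j-1}$ and $\mu$ vanish on the other roots of the orbit. Let $\bar s_k\in W^\s$ be the product of the reflections in the orbit of $k$. We conclude that $\lambda_j=z_j\mu$, where $z_j=\bar s_{k_j}\cdots\bar s_{k_1}$. Note that every orbit is met by a sequence which is a path.

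\emph{Step 2: $e=1$.} Let the sequence be a path. By \eqref{eq:face} and Step 1, we have $z^{-1}\a_{k_n}=\pm\a_j$ and $W_{J'}\mu=\{\mu,s_j\mu\}$ for some $j$. Replacing $z$ by $z\bar s_j$ if necessary, we may assume $z^{-1}\lambda_{n-1}=\mu$. Then $z^{-1}z_{n-1}\in W^\s$ fixes $\mu$ and takes $\beta=z_{n-1}^{-1}\a_{k_n}$ to $\a_j$.

The root $\beta$ involves all of $k_1,\dots,k_n$. The stabilizer of $\mu$ does not change the coefficients at the nodes where $\mu\ne0$. So $j=k_1$, and $\<\mu,\a_{k_n}\>=0$ if $n>1$. Thus $\mu$ is a multiple of $\o_{k_1}^\vee$. Moreover, every orbit contains a $W^\s$-conjugate of $\a_{k_1}$. So all simple roots have the same length and all orbits have the same size. Since the orbits are orthogonal, $\bG'$ is split and simply laced.

\emph{Step 3: $e=2$.} Suppose $k_1$ is not an end of a diagram of type $A$. Then there is a sequence in which $k_{n-1}$ and $k_n$ are both adjacent to $k_{n-2}$. By \eqref{eq:face}, the orthogonal roots $z^{-1}\a_{k_{n-1}}$ and $z^{-1}\a_{k_n}$ lie in $\Sigma_{J'}$. Both are nonzero on $z^{-1}\lambda_{n-2}\in W_{J'}\mu$. In their component of $\Sigma$, the subsystem $\Sigma_{J'}$ has rank at most two. So there it has type $A_1\times A_1$, with $\mu$ nonzero on both factors. This contradicts Step 2, and (3) follows. \qed

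\end{document}
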